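\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\thi}{thick}
\DeclareMathOperator{\Thi}{Thick}

\newcommand{\K}{\mathcal{K}}
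\newcommand{\D}{\mathcal{D}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Kb}[1]{\mathcal{K}^{b}(\proj #1)}
\newcommand{\Ktwo}[1]{\mathcal{K}^{[-1,0]}(\proj #1)}
\newcommand{\Kthree}[1]{\mathcal{K}^{[-2,0]}(\proj #1)}
\newcommand{\Kd}[1]{\mathcal{K}^{[-d+1,0]}(\proj #1)}
\newcommand{\per}{\mathrm{per}}
\newcommand{\nn}{\mathfrak{n}}

\begin{document}

\title{On thick subcategories of perfect complexes over local algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An algebra has finitely many basic $2$-term silting objects exactly when its category of projective presentations has finitely many thick subcategories. We show that this link breaks down completely for complexes with three terms. The counterexamples are local algebras, whose only basic silting objects are the shifts of the algebra. We prove that the lattice of thick subcategories of perfect complexes over any bound quiver algebra is an order retract of the corresponding lattice of a local algebra, which can be chosen symmetric. In particular, the Hopkins--Neeman theorem has no analog for noncommutative local algebras. Over a suitable local algebra, the $3$-term complexes have as many thick subcategories as cardinality allows, and it is undecidable whether a $3$-term complex is a generator.
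\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Lambda$ be a finite-dimensional algebra over a field $\Bbbk$. Silting objects and thick subcategories give two ways of measuring the size of the category $\Kb{\Lambda}$ of perfect complexes. For complexes with two terms the two measures agree. The relevant finiteness condition is due to L.~Demonet, O.~Iyama and G.~Jasso.

\begin{definition}\cite{DIJ}
The algebra $\Lambda$ is \textit{$g$-finite} if the number of its basic $2$-term silting objects, counted up to isomorphism, is finite.
\end{definition}

M.~Garcia showed that this condition governs the thick subcategories of the category $\Ktwo{\Lambda}$ of projective presentations.

\begin{theorem}\cite[Theorems 1.4 and 4.14]{Gar}\label{garcia}
The algebra $\Lambda$ is $g$-finite if and only if $\Ktwo{\Lambda}$ has finitely many thick subcategories. In this case each of them is generated by a presilting object.
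\end{theorem}

The correspondences between silting objects, torsion classes and cotorsion pairs have been extended to complexes with $d$ terms by E.~Gupta \cite{Gup}. One would like to know how much of Theorem~\ref{garcia} extends with them.

\begin{question}\label{question}
Let $d\geq 3$ and suppose that $\Lambda$ has finitely many basic $d$-term silting objects. Does $\Kd{\Lambda}$ have finitely many thick subcategories?
\end{question}

Local algebras are the extreme test for this question. If $A$ is local, then its only basic silting objects are the shifts of $A$, and every non-zero $2$-term complex generates $\Kb{A}$. If $A$ is also commutative, then \emph{every} non-zero perfect complex is a generator, by the classification theorem of M.~Hopkins and A.~Neeman \cite{Hop,NeeChrom}. Local algebras also appear in recent work of S.~Gratz and G.~Stevenson \cite[Corollary 5.2]{GS}. They prove that the lattice of thick subcategories of $\Kb{\Lambda}$ is distributive if and only if $\Lambda$ is Morita equivalent to a product of local algebras whose lattices are distributive. This leaves the local case to be understood, and we know of no earlier example of a local finite-dimensional algebra for which the lattice has more than two elements.

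Our first result gives such an example.

\begin{theorem*}[\textbf{\ref{small}}]
Let $A=\Bbbk\langle a,b\rangle/(ba,(a-b)^2)$, a local algebra of dimension $6$. The complex $A\xrightarrow{a}A\xrightarrow{b}A$ does not generate $\Kb{A}$.
\end{theorem*}

Our main result shows that local algebras are in fact as complicated as arbitrary ones. We write $\Thi\Lambda$ for the lattice of thick subcategories of $\Kb{\Lambda}$.

\begin{theorem*}[\textbf{\ref{main}}]
Let $R=\Bbbk Q/I$ be a finite-dimensional bound quiver algebra. There exist a local finite-dimensional algebra $A$, a triangle functor $\Phi:\Kb{R}\to\Kb{A}$ and a $3$-term complex $K$ over $A$ such that the map
\[
\Phi_*:\Thi R\longrightarrow \Thi A,\qquad \Ss\longmapsto \thi_b(K,\Phi(\Ss)),
\]
has the following properties.
\begin{enumerate}[(1)]
\item It has the left inverse $\T\mapsto\Phi^{-1}(\T)$. In particular it is an order embedding.
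\item It preserves non-empty joins and the greatest element.
\item If $\Ss$ is generated by $2$-term complexes, then $\Phi_*(\Ss)$ is generated by $3$-term complexes.
\end{enumerate}
The algebra $A$ can be chosen to be symmetric.
\end{theorem*}

Over an algebraically closed field this covers every finite-dimensional algebra up to Morita equivalence. It also yields embeddings of the lattices of thick subcategories of bounded derived categories (Corollary~\ref{derived}). Property (3) answers Question~\ref{question} in the negative for every $d\geq 3$, and the theorem shows that the local factors in the result of Gratz and Stevenson can fail to be distributive.

\begin{theorem}\label{consequences}
Each of the following holds for some local finite-dimensional algebra $A$, which can be chosen to be symmetric.
\begin{enumerate}[(1)]
\item For every $d\geq3$, the category $\Kd{A}$ has $2^{\kappa}$ thick subcategories, where $\kappa=\max(|\Bbbk|,\aleph_0)$.
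\item The lattice $\Thi A$ is not distributive.
\item If $\Bbbk$ is a prime field, there is no algorithm which decides whether a given $3$-term complex generates $\Kb{A}$.
\end{enumerate}
\end{theorem}

The proofs rest on one mechanism. Over a local algebra no complex with bounded cohomology can detect a non-zero proper thick subcategory (Proposition~\ref{local}), so we test against a periodic complex $M$. The differentials of a minimal complex $X$ act nilpotently on $M$. But when $X$ has three terms, the cohomology of $X\otimes M$ also involves a secondary differential from the first term to the last, and this can be an isomorphism. We then use complexes that vanish against $M$ to fill up each indecomposable projective $R$-module to a minimal complex of free modules. Such a complex is defined over a local subalgebra.

The triangles $S\to S\to S\to S$ over local rings $S$ of F.~Muro, S.~Schwede and N.~Strickland \cite{MSS} suggested the shape of the first example. Passing to a subalgebra with the same radical is the radical embedding technique of K.~Erdmann, T.~Holm, O.~Iyama and J.~Schr\"oer \cite{EHIS}. For undecidability we encode a finitely presented algebra by a bound quiver, following A.~Neeman, A.~Ranicki and A.~Schofield \cite{NRS}.

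We do not settle the main problem that remains open for $2$-term complexes. This is Demonet's conjecture that $\Lambda$ is $g$-finite as soon as every element of $K_0(\proj\Lambda)$ is the class of a $2$-term presilting object; see \cite{Asa,MP} for recent progress.

\section{Preliminaries}

We fix a field $\Bbbk$ and write $\otimes$ for $\otimes_\Bbbk$. Algebras are finite-dimensional unless stated otherwise, and an algebra $A$ is called \textit{local} if $A/\rad A\simeq\Bbbk$. The category $\proj\Lambda$ consists of the finitely generated projective right modules. Thus a morphism $\Lambda^s\to\Lambda^r$ is left multiplication by an $r\times s$ matrix.

\subsection{Thick subcategories of $d$-term complexes}

For a collection $\mathcal C$ of objects of $\Kb{\Lambda}$, let $\thi_b(\mathcal C)$ be the smallest thick subcategory containing it. A complex $X$ \textit{generates} $\Kb{\Lambda}$ if $\Lambda\in\thi_b(X)$.

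A complex is \textit{$d$-term} if it is isomorphic to one concentrated in degrees $-d+1,\dots,0$. These complexes form the extriangulated category $\Kd{\Lambda}$. A full additive subcategory of it is \textit{thick} if it is closed under direct summands and has the two-out-of-three property for triangles with all three terms in $\Kd{\Lambda}$.

\begin{lemma}\label{restrict}
The assignment $\T\mapsto\T\cap\Kd{\Lambda}$ sends thick subcategories of $\Kb{\Lambda}$ to thick subcategories of $\Kd{\Lambda}$. It is an order embedding on those $\T$ which are generated by $d$-term complexes.
\end{lemma}

\begin{proof}
The first claim is immediate from the definitions. If $\T$ is generated by $d$-term complexes, then $\T=\thi_b(\T\cap\Kd{\Lambda})$, which gives the second.
\end{proof}

\subsection{Detecting thick subcategories}

Let $N$ be a complex of left $\Lambda$-modules. We allow $N$ to be unbounded and its terms to be infinite-dimensional. The subcategory
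\[
\Ann N=\{X\in\Kb{\Lambda}\mid X\otimes_\Lambda N\text{ is acyclic}\}
\]
is thick, and it contains $\Lambda$ if and only if $N$ is acyclic. The following is a standard consequence of Neeman's localization theorem.

\begin{lemma}\label{detect}
Let $\Ss\in\Thi\Lambda$ and let $Y\in\Kb{\Lambda}$ be an object not in $\Ss$. There is a complex $N$ of left $\Lambda$-modules with $\Ss\subset\Ann N$ and $Y\notin\Ann N$.
\end{lemma}

\begin{proof}
The duality $X\mapsto X^*=\Hom_\Lambda(X,\Lambda)$ identifies perfect complexes of right and of left modules, and $X\otimes_\Lambda N\simeq\Hom_\Lambda(X^*,N)$. Let $\mathcal L$ be the localizing subcategory generated by $\Ss^*$ in the derived category of all left modules. By \cite[Lemmas 1.7 and 2.2]{NeeLoc}, the perfect complexes in $\mathcal L$ are those of $\Ss^*$, and there is a triangle
\[
L\longrightarrow Y^*\longrightarrow N\longrightarrow L[1]
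\]
with $L\in\mathcal L$ and $\Hom(\mathcal L,N)=0$. Hence $\Ss\subset\Ann N$. If $Y$ belonged to $\Ann N$, the morphism $Y^*\to N$ would vanish. Then $Y^*$ would be a direct summand of $L$, and so $Y\in\Ss$.
\end{proof}

We will also use the K\"unneth formula over $\Bbbk$: a tensor product of two complexes of vector spaces, totalized with direct sums, is acyclic if and only if one of the factors is.

\subsection{Complexes over local algebras}

The next proposition explains why our examples need three terms and an unbounded test complex.

\begin{proposition}\label{local}
Let $A$ be a local algebra and $0\neq X\in\Kb{A}$.
\begin{enumerate}[(1)]
\item If $X$ is presilting, then it is a shift of a free module.
\item If $X$ is $2$-term, then it generates $\Kb{A}$.
\item If $N$ has non-zero cohomology which is bounded above, then $X\notin\Ann N$.
\end{enumerate}
\end{proposition}

\begin{proof}
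We may assume that $X$ is minimal, that is, that its differentials have entries in $\rad A$. Let $i\leq j$ be the extreme degrees in which $X$ is non-zero.

(1) Suppose $i<j$. Every morphism $X^i\to X^j$ defines a chain map $X\to X[j-i]$, and the null-homotopic ones have entries in $\rad A$. Hence $\Hom(X,X[j-i])\neq0$.

(2) By (1), $A$ is $g$-finite. By Theorem~\ref{garcia}, the thick subcategory of $\Ktwo{A}$ generated by $X$ contains a non-zero presilting object. By (1) again, it contains $A$ or $A[1]$.

(3) Let $t$ be maximal with $H^t(N)\neq0$. Then $H^{j+t}(X\otimes_AN)\simeq H^j(X)\otimes_AH^t(N)$. This surjects onto $H^t(N)/(\rad A)H^t(N)$, which is non-zero because $\rad A$ is nilpotent.
\end{proof}

\section{Periodic complexes}

\subsection{A complex with three terms which is not a generator}

Let $D$ be a left $\Lambda$-module with an endomorphism $\delta$ such that $\delta^2=0$. We say that $\delta$ is \textit{exact} on $D$ if $\Ker\delta=\Imm\delta$. We write
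\[
D^{\per}=\big(\cdots\xrightarrow{\ \delta\ }D\xrightarrow{\ \delta\ }D\xrightarrow{\ \delta\ }\cdots\big)
\]
for the complex with $D$ in every degree. It is acyclic if and only if $\delta$ is exact on $D$.

\begin{lemma}\label{periodic}
Let $X\in\Kb{\Lambda}$. If the endomorphism induced by $\delta$ is exact on $H^i(X\otimes_\Lambda D)$ for every $i$, then $X\in\Ann D^{\per}$.
\end{lemma}

\begin{proof}
The complex $X\otimes_\Lambda D^{\per}$ is the total complex of a double complex with finitely many non-zero terms in each total degree. Consider the spectral sequence in which cohomology is first taken in the direction of $X$. Its first page consists of the complexes $H^i(X\otimes_\Lambda D)^{\per}$, up to the sign of the differential. By hypothesis its second page is zero.
\end{proof}

\begin{theorem}\label{small}
Let $A=\Bbbk\langle a,b\rangle/(ba,(a-b)^2)$, a local algebra of dimension $6$. The complex $X=(A\xrightarrow{a}A\xrightarrow{b}A)$ does not generate $\Kb{A}$.
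\end{theorem}

\begin{proof}
The monomials $a^ib^j$ form a basis of $\Bbbk\langle a,b\rangle/(ba)$. In this algebra the second relation is $f=a^2-ab+b^2$, and
\[
fa=a^3,\qquad bf=b^3,\qquad af=a^3-a^2b+ab^2,\qquad fb=a^2b-ab^2+b^3.
\]
It follows that $A$ is local with basis $1,a,b,a^2,b^2,a^2b$.

Let $D$ have basis $v_1,v_2,v_3,v_4$ and define endomorphisms by
\[
a:\ v_2\mapsto v_3\mapsto v_4,\qquad b:\ v_1\mapsto v_2\mapsto v_3,\qquad \delta:\ v_1\mapsto v_4 .
\]
Here and below, a basis vector whose image is not displayed is sent to zero. We have $ba=0$. The map $a-b$ is given by $v_1\mapsto -v_2$ and $v_3\mapsto v_4$, so it has square zero. Thus $D$ is a left $A$-module. The products of $\delta$ with $a$ and $b$ vanish in either order, so $\delta$ is $A$-linear.

In the complex $X\otimes_AD=(D\xrightarrow{a}D\xrightarrow{b}D)$ we have
\[
\Ker a=\langle v_1,v_4\rangle,\qquad \Ker b=\langle v_3,v_4\rangle=\Imm a,\qquad \Imm b=\langle v_2,v_3\rangle.
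\]
So the middle cohomology vanishes, and each of the other two cohomology spaces has a basis given by $v_1$ and $v_4$. The map $\delta$ is exact on both, and Lemma~\ref{periodic} gives $X\in\Ann D^{\per}$. On the other hand $\delta$ has rank one on $D$, so $D^{\per}$ is not acyclic. Therefore $\Ann D^{\per}$ is a thick subcategory that contains $X$ but not $A$.
\end{proof}

\begin{remark}
The class of $X$ in the Grothendieck group is $[A]$, yet $\thi_b(X)$ contains no non-zero presilting object, by Proposition~\ref{local}. Thus \cite[Proposition 4.10]{Gar}, which produces the presilting objects in the proof of Theorem~\ref{garcia}, has no analog for $3$-term complexes.
\end{remark}

\subsection{Two complexes with the same terms}\label{gadget}

For the general construction we need a local algebra $C$, a periodic complex $M$, and two minimal complexes with the same terms. One of them will vanish against $M$ and the other will behave like $C$.

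From now on $D$ is the vector space with basis
\[
t_1,\ t_2,\quad v_1,\ v_2,\ v_3,\ v_4,\quad s_1,\ s_2 .
\]
We give the $t_i$ level $0$, the vector $v_j$ level $j$, and the $s_i$ level $5$. Let $\nn\subset\End_\Bbbk(D)$ consist of the maps that send each basis vector to a linear combination of basis vectors of strictly higher level. Then
\[
C=\Bbbk\cdot 1\oplus\nn
\]
is a local algebra of dimension $27$ with radical $\nn$, and $D$ is a left $C$-module.

Define $\delta$ by $t_1\mapsto s_1$ and $t_2\mapsto s_2$. We have $\delta\nn=0=\nn\delta$, so $\delta$ is $C$-linear, and $\delta^2=0$. We put
\[
M=D^{\per}.
\]
In every degree the cohomology of $M$ has a basis given by $v_1,\dots,v_4$. In particular $M$ is not acyclic.

Consider the following elements of $\nn$:
\begin{align*}
p&:\ v_1\mapsto v_3\mapsto s_1,\quad v_2\mapsto v_4\mapsto s_2,
& u&:\ v_1\mapsto v_2\mapsto v_3\mapsto v_4\mapsto s_1,\\
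q&:\ t_1\mapsto v_1\mapsto v_3,\quad t_2\mapsto v_2\mapsto v_4,
& w&:\ t_1\mapsto v_1\mapsto v_3,\\
&& w'&:\ t_1\mapsto v_2,\quad v_1\mapsto v_4 .
\end{align*}
They satisfy $qp=0$ and $wu=w'u=0$. We obtain two complexes in degrees $-2,-1,0$:
\[
E=\Big(C^2\xrightarrow{\left(\begin{smallmatrix}p&0\\0&p\end{smallmatrix}\right)}C^2\xrightarrow{\left(\begin{smallmatrix}q&0\\0&q\end{smallmatrix}\right)}C^2\Big),
\qquad
F=\Big(C^2\xrightarrow{\left(\begin{smallmatrix}u&0\\0&u\end{smallmatrix}\right)}C^2\xrightarrow{\left(\begin{smallmatrix}w&w'\\0&0\end{smallmatrix}\right)}C^2\Big).
\]
The second coordinate of $F^0$ splits off. So $F=F'\oplus C$, where $C$ lies in degree $0$ and $F'$ has terms $C^2,C^2,C$.

\begin{lemma}\label{EF}
The complexes $E\otimes_CM$ and $F'\otimes_CM$ are acyclic.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{periodic}. Let $V=\langle v_1,\dots,v_4\rangle$ and $U=\langle t_1,t_2,s_1,s_2\rangle$. The map $\delta$ is exact on $U$ and on $D/V$.

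The complex $E\otimes_CD$ is a sum of two copies of $D\xrightarrow{p}D\xrightarrow{q}D$. Here
\[
\Ker p=U,\qquad \Ker q=\langle v_3,v_4,s_1,s_2\rangle=\Imm p,\qquad \Imm q=V.
\]
The cohomology spaces are $U$, $0$ and $D/V$.

The complex $F'\otimes_CD$ is $D^2\to D^2\to D$. Its first differential has kernel $U^2$ and image $\langle v_2,v_3,v_4,s_1\rangle^2$. Its second differential sends $(t_1,0)$, $(0,t_1)$, $(v_1,0)$, $(0,v_1)$ to $v_1,v_2,v_3,v_4$, and kills the other basis vectors. So it has image $V$ and kernel $\langle t_2,v_2,v_3,v_4,s_1,s_2\rangle^2$. The cohomology spaces are $U^2$, $\langle t_2,s_2\rangle^2$ and $D/V$, and $\delta$ is exact on each of them.
\end{proof}

\section{Thick subcategories of local algebras}

In this section $R=\Bbbk Q/I$ is a finite-dimensional algebra given by a quiver and an admissible ideal. We write $e_1,\dots,e_n$ for the idempotents of the vertices and $P_i=e_iR$. Thus $R=\bigoplus_i\Bbbk e_i\oplus\rad R$ as a vector space, and $\Hom_R(P_j,P_i)=e_iRe_j$.

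\subsection{The functor $\Phi$}

Let $B=R\otimes C$, with $C$ as in Section~\ref{gadget}. The ideal
\[
J=(\rad R)\otimes C+R\otimes\nn
\]
of $B$ is nilpotent. Hence the subalgebra
\[
A=\Bbbk\cdot1\oplus J\subset B
\]
is local. Its dimension is $27\dim R-n+1$.

Denote the differentials of $E$ and $F$ by $d_E$ and $d_F$. For each vertex $i$, let $\Phi(P_i)$ be the complex $A^2\to A^2\to A^2$ in degrees $-2,-1,0$ with differential
\[
\partial_i=e_i\otimes d_F+(1-e_i)\otimes d_E .
\]
The entries of $\partial_i$ lie in $R\otimes\nn\subset A$. Its square is zero because $e_i$ and $1-e_i$ are orthogonal idempotents.

Let $\varphi\in e_iRe_j$. Write $\varphi=\lambda e_i+r$ with $r\in e_i(\rad R)e_j$ and $\lambda\in\Bbbk$, where $\lambda=0$ if $i\neq j$. We define $\Phi(\varphi):\Phi(P_j)\to\Phi(P_i)$ to be left multiplication by $\lambda+r\otimes1\in A$ in each degree. This is a chain map, since
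\[
\partial_i\,(r\otimes1)=r\otimes d_F=(r\otimes 1)\,\partial_j .
\]
The assignment is linear, and it preserves identities and compositions. It therefore extends to an additive functor from $\proj R$ to bounded complexes over $\proj A$. Taking total complexes gives a triangle functor
\[
\Phi:\Kb{R}\longrightarrow\Kb{A}.
\]

Let $\iota_i:A\to\Phi(P_i)$ be the inclusion of the second coordinate in degree $0$. It is a chain map because $0$ is the top degree of $\Phi(P_i)$. We put
\[
\iota=(\iota_i)_i:A\longrightarrow\bigoplus_{i=1}^n\Phi(P_i)=\Phi(R),\qquad K=\Cone(\iota).
\]
The complex $K$ is $3$-term.

For a complex $N$ of left $R$-modules, let $\widetilde N=N\otimes M$, totalized with direct sums. It is a complex of left $B$-modules, and we restrict it to $A$. The following proposition is the heart of the construction.

\begin{proposition}\label{test}
Let $N$ be a complex of left $R$-modules.
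\begin{enumerate}[(1)]
\item For $Y\in\Kb{R}$, we have $\Phi(Y)\in\Ann\widetilde N$ if and only if $Y\in\Ann N$.
\item We have $K\in\Ann\widetilde N$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use two isomorphisms. For $X\in\Kb{A}$ we have $X\otimes_A\widetilde N\simeq(X\otimes_AB)\otimes_B\widetilde N$. For $Y\in\Kb{R}$ and $Z\in\Kb{C}$ we have
\begin{equation}\label{kunneth}
(Y\otimes Z)\otimes_B\widetilde N\simeq(Y\otimes_RN)\otimes(Z\otimes_CM).
\end{equation}

By the definition of $\partial_i$, there is a decomposition of complexes of $B$-modules
\begin{equation}\label{split}
\Phi(P_i)\otimes_AB=(P_i\otimes F)\oplus\big((1-e_i)R\otimes E\big).
\end{equation}
Let $\varphi=\lambda e_i+r\in e_iRe_j$. Since $r(1-e_j)=0$, the map $\Phi(\varphi)\otimes_AB$ is diagonal with respect to \eqref{split}. It acts as $\varphi\otimes 1$ on the first summand and as the scalar $\lambda$ on the second.

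(1) It follows that
\[
\Phi(Y)\otimes_AB\simeq(Y\otimes F)\oplus Y',
\]
where $Y'$ has a finite filtration whose factors are sums of shifts of complexes $P_l\otimes E$. By \eqref{kunneth} and Lemma~\ref{EF}, the complexes $Y'\otimes_B\widetilde N$ and $(Y\otimes F')\otimes_B\widetilde N$ are acyclic. As $F=F'\oplus C$, we conclude that $\Phi(Y)\otimes_A\widetilde N$ is quasi-isomorphic to $(Y\otimes_RN)\otimes M$. Since $M$ is not acyclic, this complex is acyclic if and only if $Y\otimes_RN$ is.

(2) By \eqref{split},
\[
\Phi(P_i)\otimes_A\widetilde N=(e_iN\otimes M)\oplus\big(e_iN\otimes(F'\otimes_CM)\big)\oplus\big((1-e_i)N\otimes(E\otimes_CM)\big).
\]
The projection $\pi_i$ onto the first summand is a quasi-isomorphism by Lemma~\ref{EF}. The composite $\pi_i\circ(\iota_i\otimes_A\widetilde N)$ is the projection $N\otimes M\to e_iN\otimes M$. Therefore
\[
\Big(\bigoplus_i\pi_i\Big)\circ(\iota\otimes_A\widetilde N):\ N\otimes M\longrightarrow\bigoplus_ie_iN\otimes M
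\]
is an isomorphism. So $\iota\otimes_A\widetilde N$ is a quasi-isomorphism, and its cone $K\otimes_A\widetilde N$ is acyclic.
\end{proof}

The functor $\Phi$ sends $2$-term complexes to $4$-term complexes. Modulo $K$, one term can be saved.

\begin{lemma}\label{shorten}
For every $2$-term complex $Y$ over $R$, one can construct a $3$-term complex $X_Y$ over $A$ such that $\thi_b(K,X_Y)=\thi_b(K,\Phi(Y))$.
\end{lemma}

\begin{proof}
After adding a contractible summand to $Y$, we may assume that $Y=(R^m\xrightarrow{y}Y^0)$. Let $X_Y$ be the cone of the composite
\[
A^m\xrightarrow{\ \iota^{\oplus m}\ }\Phi(R^m)\xrightarrow{\ \Phi(y)\ }\Phi(Y^0).
\]
The complex $\Phi(Y^0)$ lies in degrees $-2,-1,0$, and $A^m$ contributes to the cone in degree $-1$. Hence $X_Y$ is $3$-term. The octahedral axiom gives a triangle
\[
K^{m}\longrightarrow X_Y\longrightarrow\Phi(Y)\longrightarrow K^{m}[1],
\]
which proves the claim.
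\end{proof}

\subsection{The embedding theorem}

\begin{theorem}\label{main}
Let $R=\Bbbk Q/I$ be a finite-dimensional bound quiver algebra. There exist a local finite-dimensional algebra $A$, a triangle functor $\Phi:\Kb{R}\to\Kb{A}$ and a $3$-term complex $K$ over $A$ such that the map
\[
\Phi_*:\Thi R\longrightarrow \Thi A,\qquad \Ss\longmapsto \thi_b(K,\Phi(\Ss)),
\]
has the following properties.
\begin{enumerate}[(1)]
\item It has the left inverse $\T\mapsto\Phi^{-1}(\T)$. In particular it is an order embedding.
\item It preserves non-empty joins and the greatest element.
\item If $\Ss$ is generated by $2$-term complexes, then $\Phi_*(\Ss)$ is generated by $3$-term complexes.
\end{enumerate}
The algebra $A$ can be chosen to be symmetric.
\end{theorem}

\begin{proof}
Take $A$, $\Phi$ and $K$ as above. The preimage of a thick subcategory under $\Phi$ is thick. Hence for any collection $\mathcal C$ of objects we have
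\begin{equation}\label{generators}
\Phi_*(\thi_b(\mathcal C))=\thi_b(K,\Phi(\mathcal C)).
\end{equation}

(1) Clearly $\Ss\subset\Phi^{-1}(\Phi_*(\Ss))$. Let $Y\notin\Ss$. By Lemma~\ref{detect} there is a complex $N$ with $\Ss\subset\Ann N$ and $Y\notin\Ann N$. By Proposition~\ref{test}, the thick subcategory $\Ann\widetilde N$ contains $K$ and $\Phi(\Ss)$, but not $\Phi(Y)$. Thus $\Phi(Y)\notin\Phi_*(\Ss)$, and so $\Phi^{-1}(\Phi_*(\Ss))=\Ss$. Both maps preserve inclusions, so $\Phi_*$ is an order embedding.

(2) The claim on joins follows from \eqref{generators}. The triangle $A\to\Phi(R)\to K\to A[1]$ shows that $A\in\Phi_*(\Kb{R})$.

(3) This follows from \eqref{generators} and Lemma~\ref{shorten}.

To obtain a symmetric algebra, let $A'=A\ltimes\Hom_\Bbbk(A,\Bbbk)$ be the trivial extension. It is local and symmetric, and there are algebra morphisms $A\to A'\to A$ whose composite is the identity. Replace $\Phi$, $K$ and the complexes $X_Y$ by their images under $-\otimes_AA'$. Regard $\widetilde N$ as a complex of $A'$-modules through $A'\to A$. Then
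\[
(X\otimes_AA')\otimes_{A'}\widetilde N\simeq X\otimes_A\widetilde N
\]
for all $X\in\Kb{A}$, so Proposition~\ref{test} holds over $A'$. The triangles used above are preserved by $-\otimes_AA'$. The same proof therefore applies to $A'$.
\end{proof}

In the rest of the paper, $A$ may be taken to be either of the two algebras of this proof.

\begin{corollary}\label{generation}
A $2$-term complex $Y$ generates $\Kb{R}$ if and only if the $3$-term complex $K\oplus X_Y$ generates $\Kb{A}$.
\end{corollary}

\begin{proof}
We have $\Phi_*(\thi_b(Y))=\thi_b(K\oplus X_Y)$, and $\Phi_*$ is injective and preserves the greatest element.
\end{proof}

\begin{corollary}\label{derived}
Let $\Lambda$ be a finite-dimensional algebra over an algebraically closed field. The poset of thick subcategories of $\D^b(\Mod\Lambda)$ embeds in $\Thi A$ for some local symmetric algebra $A$.
\end{corollary}

\begin{proof}
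By \cite{Aus}, there are a finite-dimensional algebra $\Gamma$ of finite global dimension and an idempotent $e\in\Gamma$ with $\Lambda\simeq e\Gamma e$. The exact functor $W\mapsto We$ induces a triangle functor
\[
\Kb{\Gamma}\simeq\D^b(\Mod\Gamma)\longrightarrow\D^b(\Mod\Lambda).
\]
It is essentially surjective, since a complex is lifted by applying $-\otimes_\Lambda e\Gamma$ to each of its terms. Taking preimages therefore embeds the poset in question in $\Thi\Gamma$. Now apply Theorem~\ref{main} to the basic algebra of $\Gamma$.
\end{proof}

\subsection{Consequences for complexes with three terms}

We now prove Theorem~\ref{consequences} by choosing $R$ suitably. Our convention is that an arrow $\alpha:i\to j$ lies in $e_jRe_i$. It defines a morphism $P_i\to P_j$, and tensoring this morphism with a left module $N$ gives the structure map $N_i\to N_j$, where $N_i=e_iN$.

\begin{corollary}\label{many}
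Let $R$ be the path algebra of the Kronecker quiver and $\kappa=\max(|\Bbbk|,\aleph_0)$. For every $d\geq 3$, the power set of a set of cardinality $\kappa$ embeds in the poset of thick subcategories of $\Kd{A}$. In particular this poset has $2^\kappa$ elements and satisfies neither chain condition.
\end{corollary}

\begin{proof}
Let $\alpha,\beta:1\to2$ be the arrows. The set $\mathcal P$ of monic irreducible polynomials in $\Bbbk[x]$ has cardinality $\kappa$. For $f\in\mathcal P$ of degree $m$, with companion matrix $c_f$, put
\[
Y_f=\big(P_1^m\xrightarrow{\ \beta\cdot 1_m-\alpha\cdot c_f\ }P_2^m\big).
\]
For $g\in\mathcal P$, let $N_g$ be the left module with $\Bbbk[x]/(g)$ at both vertices, on which $\alpha$ acts as $1$ and $\beta$ as $x$. The differential of $Y_f\otimes_RN_g$ is a matrix over the field $\Bbbk[x]/(g)$ with determinant $f(x)$. Hence $Y_f\in\Ann N_g$ if and only if $f\neq g$.

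It follows that $\Omega\mapsto\thi_b(Y_f\mid f\in\Omega)$ is an order embedding of the power set of $\mathcal P$ in $\Thi R$. Its values are generated by $2$-term complexes. We compose it with $\Phi_*$ and apply Theorem~\ref{main}(3) and Lemma~\ref{restrict}. Finally, $\Kb{A}$ has at most $\kappa$ isomorphism classes of objects, so there are at most $2^\kappa$ thick subcategories.
\end{proof}

By Proposition~\ref{local}, this algebra $A$ has exactly $d$ basic $d$-term silting objects. Corollary~\ref{many} therefore answers Question~\ref{question}.

\begin{corollary}\label{distributive}
Let $R$ be the path algebra of the quiver $1\xrightarrow{\alpha}2$. Then $\Thi A$ is not distributive.
\end{corollary}

\begin{proof}
Put $Y_1=P_1$, $Y_2=P_2$ and $Y_3=\Cone(\alpha)$, and consider the left modules
\[
N^{(1)}=(0\to\Bbbk),\qquad N^{(2)}=(\Bbbk\to0),\qquad N^{(3)}=(\Bbbk\xrightarrow{1}\Bbbk).
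\]
We have $Y_j\in\Ann N^{(l)}$ if and only if $j=l$. Let $\T_j=\Phi_*(\thi_b(Y_j))$ and $\mathcal A_j=\Ann\widetilde{N^{(j)}}$. By Proposition~\ref{test}, $\T_j\subset\mathcal A_j$ and $\Phi(Y_3)\notin\mathcal A_1$.

The exact sequence $0\to N^{(1)}\to N^{(3)}\to N^{(2)}\to0$ shows that $\mathcal A_2\cap\mathcal A_3\subset\mathcal A_1$. Hence
\[
(\T_3\cap\T_1)\vee(\T_3\cap\T_2)\subset\mathcal A_1 .
\]
On the other hand $\T_1\vee\T_2=\Kb{A}$ by Theorem~\ref{main}(2). So $\T_3\cap(\T_1\vee\T_2)=\T_3$, and this subcategory contains $\Phi(Y_3)$.
\end{proof}

\begin{corollary}\label{undecidable}
Let $\Bbbk$ be a prime field. There is a local symmetric algebra $A$ for which no algorithm decides whether a given $3$-term complex generates $\Kb{A}$.
\end{corollary}

\begin{proof}
By the theorem of Novikov and Boone \cite{Nov,Boo}, there is a finitely presented group $G$ with unsolvable word problem. We introduce new generators for the inverses of the generators and for the initial segments of the relators. This presents $G$ as a monoid with generators $x_1,\dots,x_h$ and finitely many relations of the form $x_ix_j=x_l$, where $x_0$ stands for $1$. Adjoin two more generators $x_{h+1}=y$ and $x_{h+2}=z$, subject to no relations. Let $S$ be the resulting infinite-dimensional $\Bbbk$-algebra. A left $S$-module is a representation of $G$ together with two arbitrary linear endomorphisms $y$ and $z$.

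Let $Q$ have vertices $1,2,3$ and arrows $\alpha_i:1\to2$ and $\beta_i:2\to3$ for $0\leq i\leq h+2$. Let $R$ be the quotient of $\Bbbk Q$ by the relations
\[
\beta_i\alpha_0=\beta_0\alpha_i\quad\text{for all }i,\qquad
\beta_i\alpha_j=\beta_0\alpha_l\quad\text{for each defining relation }x_ix_j=x_l .
\]
The left $R$-modules on which $\alpha_0$ and $\beta_0$ act bijectively correspond to the left $S$-modules, with $x_i$ acting as $\alpha_0^{-1}\alpha_i$. Let $A$ be the symmetric algebra associated to $R$ by Theorem~\ref{main}.

Let $\omega$ be a word in $x_1,\dots,x_h$. We apply Higman's linearization \cite{Hig} to the element $y(\omega-1)z$. That is, we repeatedly enlarge a matrix by one row and one column, using the fact that $f+gg'$ acts bijectively on a module if and only if $\left(\begin{smallmatrix}f&g\\-g'&1\end{smallmatrix}\right)$ does. This effectively produces a square matrix $L_\omega$, of some size $m$, whose entries are linear combinations of $x_0,\dots,x_{h+2}$. For an $S$-module $W$, the matrix $L_\omega$ acts bijectively on $W^m$ if and only if $y(\omega-1)z$ acts bijectively on $W$. Substituting $\alpha_i$ for $x_i$, we regard $L_\omega$ as a morphism $P_1^m\to P_2^m$. Put
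\[
Y_\omega=\Cone(\alpha_0)\oplus\Cone(\beta_0)\oplus\Cone(L_\omega)\in\Ktwo{R}.
\]

For a complex $N$ of left $R$-modules, $Y_\omega\otimes_RN$ is acyclic if and only if $\alpha_0$, $\beta_0$ and $L_\omega$ act bijectively on every cohomology module of $N$. By Lemma~\ref{detect}, the complex $Y_\omega$ therefore fails to generate $\Kb{R}$ if and only if $y(\omega-1)z$ acts bijectively on some non-zero $S$-module.

If $\omega=1$ in $G$, then $y(\omega-1)z=0$ and there is no such module. If $\omega\neq1$, let $W$ be a direct sum of countably many copies of $\Bbbk G$. Both the dimension of $W$ and the rank of $\omega-1$ on $W$ are countably infinite. So we can choose linear endomorphisms $y$ and $z$ of $W$ with $y(\omega-1)z=1_W$.

Thus $Y_\omega$ generates $\Kb{R}$ if and only if $\omega=1$ in $G$. By Corollary~\ref{generation}, the same holds for the $3$-term complex $K\oplus X_{Y_\omega}$ over $A$. This complex can be computed from $\omega$, so an algorithm as in the statement would solve the word problem in $G$.
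\end{proof}

Corollaries~\ref{many}, \ref{distributive} and \ref{undecidable} together prove Theorem~\ref{consequences}.

\end{document}
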